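# Finitely presented covers of groups with one-dimensional Schreier graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benli, Grigorchuk and de la Harpe proved that all finitely presented covers of a contracting self-replicating group are large, provided that its standard contracting cover is large. We prove an unconditional theorem that needs no self-similarity. If a finitely generated group acts with Schreier graph of asymptotic dimension at most one, and invariant means detect every nontrivial element, then the group is virtually abelian or all its finitely presented covers are large. This applies to all finitely generated subgroups of contracting groups with one-dimensional limit space, of self-similar groups satisfying Grigorchuk's contraction inequality, and of topological full groups of minimal Cantor systems. The dimension bound is sharp: we exhibit a finitely presented metabelian contracting group of exponential growth with two-dimensional limit space.

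## 1. Introduction

A *cover* of a group G is a group mapping onto G. A group is *large* if some finite-index subgroup maps onto a non-abelian free group.

### Previous results

Let G be an infinite, finitely generated, faithful, contracting, self-replicating group. The main theorem of Benli, Grigorchuk and de la Harpe [BGH, Theorem 1.9] says that if a standard contracting cover G₀ of G is large (or contains a non-abelian free group), then the same holds for every finitely presented cover of G. They verify the hypothesis for six groups. Separate arguments in their paper treat Grigorchuk's groups G_ω and the (infinite locally finite)-by-ℤ groups.

Benli and Özdemir [BÖ] recently settled [BGH, Problem 1.12]. They showed that, for an infinite minimal subshift T, every finitely presented cover of the derived subgroup [[T]]′ of the topological full group contains a non-abelian free group.

Two geometric results are also relevant. Finitely presented groups whose Cayley graph has asymptotic dimension one are virtually free [FW, Ge]. Faithful actions of a finitely presented metabelian group that is not virtually abelian have at least quadratic growth [LM].

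### New results

Say that a group satisfies the **cover alternative** if, for each finitely generated subgroup H, either H is virtually abelian or every finitely presented cover of H is large. The two cases exclude each other.

Let a finitely generated group act on a set X. Let d be the distance in the Schreier graph, with distinct orbits at distance ∞. The *R-components* of Z ⊂ X are the classes of points joined by chains in Z with steps of length at most R. We write asdim X ≤ k if, for every R, there is a colouring of X with k+1 colours such that the R-components of the colour classes have bounded cardinality. This is asymptotic dimension, taken uniformly over the orbits. The condition does not depend on the generating set, and it passes to finitely generated subgroups and covers.

A *mean* on X is a finitely additive probability measure defined on all subsets of X.

**Theorem A.** *Let a finitely generated group G act on a set X with asdim X ≤ 1. Suppose that for each g ≠ 1 there is a G-invariant mean m with m{x : gx ≠ x} > 0. Then G satisfies the cover alternative.*

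The hypothesis on means holds for every faithful action with finite orbits, such as a faithful action on a locally finite rooted tree. Faithfulness alone is not enough: Houghton's group H₃ is finitely presented, amenable and not virtually abelian, and it has a faithful action of linear growth.

**Theorem B.** *Let G be a finitely generated faithful self-similar group over a finite alphabet A. Then G satisfies the cover alternative in each of the following cases.*

1. *G is contracting and its limit space has topological dimension at most 1.*
2. *There are k ≥ 1, η < 1 and C such that the word lengths of sections satisfy*
$$\sum_{v\in A^k}\big|\,g|_v\,\big|\le \eta|g|+C\qquad(g\in G).$$

In these cases the hypothesis on G₀ and the self-replication hypothesis both disappear, and the conclusion extends to all finitely generated subgroups that are not virtually abelian.

The inequality in (2) is Grigorchuk's standard criterion for subexponential growth. Problems 1.2 and 1.3 of [BGH] ask for a group of intermediate growth that is finitely presented, or has a finitely presented cover without non-abelian free subgroups. We do not settle these problems, but Theorem B shows that no subgroup of a self-similar group satisfying that criterion can be an example.

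**Corollary C.** *The following groups satisfy the cover alternative:*

1. *groups generated by finite bounded automata;*
2. *iterated monodromy groups of post-critically finite rational maps whose Julia set is not the whole sphere;*
3. *finitely generated groups acting faithfully and minimally on a compact Hausdorff space, with an orbit X such that* $\liminf_{r\to\infty} r^{-2}\sup_{x\in X}|B(x,r)|=0$;
4. *the topological full group [[T]] of any minimal homeomorphism T of the Cantor set.*

Part (4) strengthens [BÖ] from free subgroups to largeness, and from [[T]]′ to every finitely generated subgroup that is not virtually abelian. The group [[T]] is amenable [JM], and contracting groups have no non-abelian free subgroups [N2]. Hence **every finitely presented subgroup of [[T]], or of a group in Theorem B, is virtually abelian.**

**Theorem D.** *Baumslag's finitely presented metabelian group*
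$$\Gamma=\mathbb F_2[x^{\pm1},(1+x)^{-1}]\rtimes\mathbb Z^2$$
*has a faithful, level-transitive, self-replicating, contracting action over an alphabet of 16 letters. Its limit space has dimension 2, and its action on the tree has asymptotic dimension 2.*

So Theorems A and B(1) fail in dimension two. There the hypothesis on G₀ in [BGH] cannot be dropped, even for groups of exponential growth. Theorem D also gives a negative answer to Nekrashevych's question [N3] whether all finitely presented contracting groups are virtually nilpotent.

To prove Theorem A, we cut X into bounded pieces and reassemble them into finite actions of a given finitely presented cover. If the cover is not large, a rigidity lemma shows that all but finitely many of the transitive actions so obtained are quotients of finitely many periodic actions.

## 2. Rigidity of periodic lines

In Sections 2 and 3, **E is a finitely presented group that is not large.** Fix a finite presentation with generating set S. All actions are on the left.

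We identify an E-set with its Schreier graph, which has an edge from y to sy labelled s for each s ∈ S. A *relator loop* is a path reading a cyclic permutation of a defining relator. An integer-valued function on edges is a *cocycle* if its signed sum along every relator loop is zero. For an integer-valued function f on vertices, df denotes the cocycle (s,y) ↦ f(sy) − f(y).

A *line* is an infinite transitive E-set P with an E-equivariant permutation τ that has finitely many orbits. The group ⟨τ⟩ ≅ ℤ then acts freely. The finite-index subgroup of E preserving every τ-orbit acts on each of these orbits by powers of τ. Thus **E acts on a line through a virtually abelian group.**

Suppose that f : P → ℤ and that df has finite support. Then f(τᵏp) is eventually constant as k → +∞ and as k → −∞, and the two limits do not depend on p. Indeed, far translates of any fixed finite path miss the support of df. Define the *jump* of f by
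$$j(f)=\lim_{k\to\infty}\big(f(\tau^kp)-f(\tau^{-k}p)\big)\in\mathbb Z .$$

The first lemma is a version of the classical fact that two disjoint independent hypersurfaces give a map to a free group.

**Lemma 1.** *Every finitely supported cocycle c on a line P has the form df.*

*Proof.* Otherwise c has sum a ≠ 0 along some closed path γ. Let Λ be the finite subgraph formed by γ, the support of c, and all relator loops using an edge of that support. Choose k such that Λ and τᵏΛ are disjoint. Then choose n ≥ 1 such that Λ ∪ τᵏΛ injects into the finite E-set Y = P/⟨τⁿ⟩.

Label the edges of Y by elements of the free group F(u,v). For e in the support of c, give the image of e the label $u^{c(e)}$ and the image of τᵏe the label $v^{c(e)}$. Give all other edges the label 1.

A relator loop in Y that uses a nontrivial label lifts to a relator loop in Λ or in τᵏΛ. The product of its labels is therefore 1. So the labels define a homomorphism to F(u,v) from a point stabilizer of Y, which has finite index in E. The image contains conjugates of uᵃ and vᵃ, so it is a non-cyclic free group. Hence E is large, a contradiction. ∎

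**Lemma 2 (rigidity).** *Let P be a line, and let f₀ : P → ℤ be such that c = df₀ has finite support and j(f₀) = 1. Let Λ ⊂ P be a connected subgraph containing the support of c and all relator loops using an edge of that support. If Λ has a label-preserving graph morphism θ to a finite transitive E-set Y, then Y is an equivariant quotient of P.*

*Proof.* Since Λ is connected, the points (p, θp) with p ∈ Λ lie in a single orbit P′ of P × Y. The projection P′ → P is a covering of some finite degree δ. There are at most |Y| orbits in P × Y, so a positive power of τ × id preserves P′. This makes P′ a line.

On P′, put c′(e, θe) = c(e) for the edges e of Λ, and put c′ = 0 on all other edges. Consider a relator loop through an edge where c′ ≠ 0. It projects to a relator loop λ in Λ, and by uniqueness of lifts it equals (λ, θλ). Its c′-sum is therefore zero, so c′ is a cocycle. By Lemma 1, c′ = df for some f : P′ → ℤ.

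Let F(p) be the sum of f over the fibre above p. Then dF = c, so F − f₀ is constant. Hence
$$1=j(F)=\delta\, j(f).$$
Thus δ = 1, and the required quotient map is P ≅ P′ → Y. ∎

## 3. Proof of Theorem A

Let X be an E-set with asdim X ≤ 1.

### Cutting and reassembling

Fix R ≥ 2, at least the length of every relator, and a corresponding 2-colouring of X. Call the R-components of the colour classes *pieces*. They have bounded size and bounded diameter. A path of length at most R meets at most two pieces, because any two of its points with the same colour lie in the same piece.

Let D be the simple graph whose vertices are the pieces, two distinct pieces being adjacent when an edge of X joins them. It has bounded degree. Choose a map κ from its vertices to a finite set that is injective on every closed neighbourhood. Enumerate each piece v as (v,1), …, (v,n_v).

The *type* of v consists of κ(v), n_v and a table. For each i ≤ n_v and each letter $s\in S^{\pm1}$, the table records the pair (κ(w), j) such that s(v,i) = (w,j). There are finitely many types.

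In a graph whose vertices carry types, the *star* of a vertex is its type together with the set of types of its neighbours. Call a simple typed graph K *legal* if the neighbours of each vertex have distinct types and every star of K occurs in D.

For legal K, put Y(K) = {(u,i) : u ∈ K, 1 ≤ i ≤ n_u}. Let each letter act as the tables prescribe, where a value of κ designates the unique vertex with that value in the closed neighbourhood of u. In particular Y(D) = X. We will use the following observation.

> (∗) Suppose that u ∈ K and v ∈ D have the same star. Then a word of length at most R traces corresponding paths from (u,i) and from (v,i).

Indeed, the path in X stays in v and at most one neighbour w. It uses only the tables of v and w, and only entries that designate v or w. The corresponding vertices of K are adjacent and have the same tables.

Applying (∗) to the relators and to the words ss⁻¹ and s⁻¹s shows that **Y(K) is an E-set**. It also shows that any two points of a piece of Y(K) are joined by a chain of paths of length at most R with endpoints in that piece. Adjacent pieces are joined by an edge, so Y(K) is transitive when K is connected. Finally, if K′ → K is a graph covering, then K′ is legal and Y(K′) → Y(K) is equivariant.

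**Lemma 3.** *There is a normal subgroup N of E, with E/N virtually abelian, that acts trivially on Y(K) for every finite legal graph K.*

*Proof.* Call a star *cyclic* if it occurs at a vertex lying on a cycle in some finite connected legal graph.

For each cyclic star σ, choose such a graph K, such a vertex u, and an edge e = {u,w} of the cycle. Take copies K_i (i ∈ ℤ) of the connected graph K − e, and join u_i to w_{i+1} for every i. This gives a connected infinite cyclic cover $\widehat K$ of K, so $P_\sigma=Y(\widehat K)$ is a line.

Let f₀ be 1 on the copies with i ≥ 1 and 0 on the others. Its jump is 1, and df₀ is supported on the edges between the pieces u₀ and w₁. Let Λ be the union of all paths of length at most R that start in the piece u₀. It is connected. It contains the support of df₀ and every relator loop using an edge of that support.

Now let K′ be any finite connected legal graph in which σ occurs. By (∗), Λ has a label-preserving morphism to Y(K′). By Lemma 2, Y(K′) is a quotient of P_σ.

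It remains to consider finite connected legal graphs K′ with no cyclic star. These are trees, and we claim that their diameters are bounded. On a sufficiently long geodesic u₀, u₁, …, there are indices i and j ≥ i+3 such that (u_i, u_{i+1}) and (u_j, u_{j+1}) have the same ordered pair of types. Delete these two edges, keep the middle component, and join u_j to u_{i+1}. The resulting graph is simple, and no remaining vertex has changed its star. The vertex u_j now lies on a cycle, so its star is cyclic. This contradiction proves the claim.

Since degrees are bounded and there are finitely many types, only finitely many such trees K′ exist. Let N be the kernel of the action of E on the union of these finitely many finite sets Y(K′) and the finitely many lines P_σ. ∎

### Finite graphs detect sets of positive mean

The next proof uses matching equations, as in Bowen's periodic approximation of invariant measures for free groups [Bo].

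**Lemma 4.** *Let g ∈ E, and suppose that m{x : gx ≠ x} > 0 for some E-invariant mean m on X. Then g acts nontrivially on Y(K) for some finite legal graph K.*

*Proof.* Let k ≥ 1 be at least the word length of g. For a vertex v of a legal graph, let β_j(v) be the isomorphism class of the rooted typed ball of radius j about a lift of v in the universal covering tree. There are finitely many classes for each j.

Let β range over the classes β_k(v) that occur in D, and put
$$z_\beta=m\{(v,1):\beta_k(v)=\beta\}.$$
A bijection between subsets of X that moves points a bounded distance is given piecewise by finitely many elements of E. Its domain and range therefore have the same mean. In particular, the index 1 in the definition of z_β can be replaced by any other index of the piece. So there is a piece v₀, containing a point moved by g, such that β* = β_k(v₀) satisfies $z_{\beta^*}>0$.

Give each oriented edge (v,w) of D the label (β_{k−1}(v), β_{k−1}(w)). The labels of the edges leaving v are distinct and are determined by β_k(v). Let I(α,α′) be the set of those β that have an outgoing edge labelled (α,α′). Crossing this edge is a bijection from the vertices with class in I(α,α′) to those with class in I(α′,α). Hence
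$$\sum_{\beta\in I(\alpha,\alpha')}z_\beta=\sum_{\beta\in I(\alpha',\alpha)}z_\beta .$$
This finite homogeneous system has integer coefficients. It therefore has a nonnegative integer solution (z′_β) with $z'_{\beta^*}>0$.

Take z′_β vertices marked β, each with the type of the root of β. If I(α,α′) is nonempty, then α ≠ α′, because their roots have different κ-values. For each such unordered pair, join the vertices marked in I(α,α′) to those marked in I(α′,α) by a perfect matching. A vertex marked β_k(v) receives exactly one neighbour for each neighbour of v, of the same type. So the resulting finite graph K is simple and legal.

If u ∈ K is marked β, then β_j(u) is the radius-j truncation of β for every j ≤ k. This follows by induction on j. The type of a vertex and the classes β_{j−1} of its neighbours determine its class β_j, and the matching gives the neighbours' marks the correct truncations up to radius k−1.

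In particular, β_k(u) = β_k(v₀) for some u ∈ K. The element g moves a point (v₀,i), so it moves every lift of that point to the universal cover. Whether it moves the lift depends only on β_k(v₀) and i. Since free groups are residually finite, the component of u has a finite cover K′ of girth greater than 2k+1. Then g moves (u′,i) ∈ Y(K′), where u′ is a lift of u. ∎

**Proof of Theorem A.** Let H ≤ G have a finitely presented cover E that is not large. Then X is an E-set with asdim X ≤ 1, and G-invariant means are E-invariant. Take N from Lemma 3. By Lemma 4, the set of points moved by any element of N is null for every invariant mean. So N maps trivially to H. Thus H is a quotient of the virtually abelian group E/N. ∎

## 4. Contracting groups: proof of Theorem B(1)

A faithful action of G on the tree A* of finite words is *self-similar* if g(vw) = g(v) g|_v(w) for suitable *sections* g|_v ∈ G. It is *contracting* if there is a finite set 𝒩 ⊂ G such that, for each g, the section g|_v lies in 𝒩 for all sufficiently long v.

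We use the following facts from [N1, Chapter 3]; see also [N4, §2]. Let $A^{-\omega}$ be the space of left-infinite words. In $A^{-\omega}\times G$, identify (…a₂a₁, h) with (…b₂b₁, h′) when some sequence (g_k), taking finitely many values, satisfies
$$g_k(a_k\cdots a_1)=b_k\cdots b_1,\qquad g_k|_{a_k\cdots a_1}\,h=h'\qquad\text{for all }k.$$
The quotient 𝒳 is locally compact and metrizable, and G acts properly on it from the right. The *limit space* is the compact metrizable space J = 𝒳/G. Equivalently, J is the quotient of $A^{-\omega}$ defined by the first of the two displayed conditions.

The next proposition is an instance of Nekrashevych's principle that the large-scale geometry of the Schreier graphs reflects the local topology of J. Together with Theorem A, it proves Theorem B(1).

**Proposition 5.** *If G is finitely generated and contracting, then asdim A\* ≤ dim J.*

*Proof.* Let q = dim J. By properness, each point of 𝒳 has a relatively compact open neighbourhood V whose translates are equal or disjoint. The images of these sets cover J. By Ostrand's characterization of dimension [En], this cover has a finite open refinement that is a union of q+1 families of pairwise disjoint sets.

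For each member of the refinement, choose a set V whose image contains it. Take its preimage in V, together with all translates of that preimage. We obtain G-invariant families 𝒰₀, …, 𝒰_q that together cover 𝒳. Each consists of pairwise disjoint, relatively compact open sets.

Fix R and a letter a, and let B be the ball of radius R in G. Let G act on Aⁿ × G by g(v,h) = (g(v), g|_v h). Define p_n(v,h) = […aaav, h] ∈ 𝒳.

*Claim.* For large n, each set p_n(Bz), with z ∈ Aⁿ × G, lies in one member of the cover.

By right equivariance, it suffices to treat z = (v,1). Suppose the claim fails for words v_n of length n, for infinitely many n. Each element of B has finitely many sections. Passing to a subsequence, we may assume that for each g ∈ B the words …aaa g(v_n) converge to some ξ_g, and that g|_{v_n} = h_g is constant.

Fix k, and let v′_n be v_n with its last k letters removed. For large n, the section $g|_{v'_n}$ lies in 𝒩. It maps the last k letters of ξ₁ to those of ξ_g, with section h_g. Hence [ξ_g, h_g] = [ξ₁, 1]. So all points of p_n(B(v_n,1)) converge to the same point, and they eventually lie in one member of the cover. This contradiction proves the claim.

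Fix such an n. For each v ∈ Aⁿ, choose a colour i and a set U_v ∈ 𝒰_i containing p_n(B(v,1)). Give every word vw the colour of v. Colour the finitely many shorter words arbitrarily.

Consider a monochromatic chain x₀ = vw, x_{j+1} = g_j x_j, with g_j ∈ B. Lift it to z₀ = (v,1), z_{j+1} = g_j z_j. If z_j = (v_j, h_j), then x_j = v_j h_j(w). Each set p_n(Bz_j) lies in a member of 𝒰_i. Consecutive members share the point p_n(z_{j+1}), so they are equal. Hence every z_j lies in p_n⁻¹(U_v). This set is finite by properness, and it does not depend on w. So the monochromatic R-components have bounded size. ∎

## 5. The contraction inequality: proof of Theorem B(2)

We first prove a weighted form of Papasoglu's minimal separator argument [P].

**Lemma 6.** *Let X be a Schreier graph, R ≥ 1, and ρ a pseudometric on X. Put ℓ(y) = max{ρ(y,y′) : d(y,y′) ≤ R}. Suppose that every open ball B_ρ(x,1) has at most M points and satisfies*
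$$\sum_{y\in B_\rho(x,1)}\ell(y)^2<\tfrac14 .$$
*Then X has a 2-colouring whose monochromatic R-components have at most M points.*

*Proof.* By compactness, it suffices to colour each finite subset F. Call Z ⊂ F *admissible* if every R-component of F∖Z lies in an open ρ-ball of radius 1. The set F is admissible. Choose an admissible Z that minimizes $\ell(Z)=\sum_{z\in Z}\ell(z)$.

Fix x ∈ Z. For 1/2 < t < 1, put
$$\Sigma_t=\{y\in F:\rho(x,y)<t\le\rho(x,y)+\ell(y)\}.$$
An R-chain in F that avoids Σ_t cannot leave B_ρ(x,t). Therefore (Z∖B_ρ(x,t)) ∪ Σ_t is admissible. Minimality gives ℓ(Z ∩ B_ρ(x,1/2)) ≤ ℓ(Σ_t). Integrating over t, we obtain
$$\tfrac12\,\ell\big(Z\cap B_\rho(x,\tfrac12)\big)\le\sum_{y\in B_\rho(x,1)}\ell(y)^2<\tfrac14 .$$

If an R-chain of distinct points of Z started at x and left B_ρ(x,1/2), its points before the first exit would have total weight at least 1/2. This contradicts the inequality. So the R-component of x in Z lies in that ball. Use Z and F∖Z as the two colours. ∎

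Now assume the inequality of Theorem B(2). After iterating it and replacing A by a power of A, we have
$$\sum_{a\in A}\big|\,g|_a\,\big|\le\frac{|g|+L}{4}\tag{1}$$
for some integer L ≥ 1. The action on the new tree is still faithful. By Theorem A, the following proposition completes the proof of Theorem B. The idea of counting crossings and relating them to capacity comes from [BNZ, MNZ].

**Proposition 7.** *Inequality (1) implies asdim A\* ≤ 1.*

*Proof.* Let S be the finite symmetric generating set, and let b(r) be the size of the ball of radius r in G. Put dist(g,h) = |gh⁻¹|. Since $g|_a=(gh^{-1})|_{h(a)}\,h|_a$, inequality (1) gives
$$\sum_{a\in A}\operatorname{dist}(g|_a,h|_a)\le\frac{\operatorname{dist}(g,h)+L}{4}.\tag{2}$$
For a finite sequence p in G, put $\operatorname{Var}(p)=\sum_i\operatorname{dist}(p_i,p_{i+1})$.

*Step 1: shortening paths.* Let g₀ = 1, g₁, …, g_N be a path in G, so that g_{i+1}g_i⁻¹ ∈ S. We construct sequences $h^v=(h^v_0,\dots,h^v_N)$, for v ∈ A*, such that
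$$\operatorname{dist}(h^v_i,g_i|_v)\le L,\qquad\sum_{v\in A^n}\operatorname{Var}(h^v)\le2^{-n}N.\tag{3}$$

For any sequence p, define p′ as follows. Put p′₀ = p₀. Put p′_i = p′_{i−1} if dist(p_i, p′_{i−1}) < L, and p′_i = p_i otherwise. Then dist(p_i,p′_i) < L and Var(p′) ≤ Var(p), and every nonzero step of p′ has length at least L. By (2),
$$\sum_a\operatorname{Var}(p'|_a)\le\tfrac12\operatorname{Var}(p).$$
Start with $h^\varnothing=(g_i)$ and put $h^{va}=(h^v)'|_a$. The variation bound in (3) follows. The distance bound follows by induction from (2), since (2L+L)/4 ≤ L.

*Step 2: counting crossings.* Fix n, m and w ∈ Aᵐ. In $A^{n+m}$, consider the sets
$$U=A^nw,\qquad W=\{vw':v\in A^n,\ d(w,w')>2L\}.$$
A *crossing* of a trajectory x_i = g_i(x) is a time interval [i,j] with x_i ∈ U, x_j ∈ W, and no intermediate point in U ∪ W. We claim that the total number of crossings, over all starting points x, is at most b(L)2⁻ⁿN.

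Write x = vw′ with v ∈ Aⁿ. By (3), the point $y_i=h^v_i(w')$ is within distance L of the length-m suffix of x_i. During a crossing there is therefore a step t at which y_t ∈ B(w,L) and y_{t+1} ∉ B(w,L). At this step $h^v_t\ne h^v_{t+1}$.

The triple (v, t, y_t) determines w′. It then determines the crossing, because distinct crossings of one trajectory share no step. By (3), there are at most 2⁻ⁿN choices for (v,t), and there are at most b(L) choices for y_t. This proves the claim.

*Step 3: functions of small energy.* Let (g_i) be the simple random walk on G. Let T_U and T_W be the hitting times of U and W for the induced walk on $A^{n+m}$, and let T_U⁺ be the first positive time in U. Each g_i is a permutation, so the expected number of crossings that start at time i is
$$\sum_{x\in U}\mathbb P_x(T_W<T_U^+,\ T_W\le N-i).$$
Sum over i, divide by N, and let N → ∞. Step 2 gives
$$\sum_{x\in U}\mathbb P_x(T_W<T_U^+)\le b(L)2^{-n}.$$

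The function $f_w(x)=\mathbb P_x(T_U<T_W)$ equals 1 on U, equals 0 on W, and is harmonic elsewhere. Summation by parts on this finite graph gives
$$\sum_{x}\sum_{s\in S}\big(f_w(sx)-f_w(x)\big)^2=2|S|\sum_{x\in U}\mathbb P_x(T_W<T_U^+)\le \varepsilon_n,$$
where ε_n = 2|S| b(L) 2⁻ⁿ. By the triangle inequality, ‖f_w∘g − f_w‖₂² ≤ R²ε_n whenever |g| ≤ R.

*Step 4: applying Lemma 6.* Fix R. On $A^{n+m}$, define
$$\rho(x,y)=\max_{w\in A^m}|f_w(x)-f_w(y)|.$$
Let x have suffix w ∈ Aᵐ, and let ρ(x,y) < 1. Then f_w(y) > 0, so the suffix of y is within distance 2L of w. Hence |B_ρ(x,1)| ≤ |A|ⁿ b(2L).

By (1), every section of an element g with |g| ≤ R has length at most R+L. So, for such y and g, both f_{w′}(y) and f_{w′}(gy) vanish unless d(w,w′) ≤ 5L+R. It follows that
$$\sum_{y\in B_\rho(x,1)}\ell(y)^2\le b(5L+R)\,b(R)\,R^2\varepsilon_n .$$

Choose n so that the right side is less than 1/4. This choice does not depend on m. Lemma 6 colours every level $A^{n+m}$ with monochromatic R-components of size at most |A|ⁿ b(2L). Only finitely many words remain, and we colour them arbitrarily. ∎

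## 6. Proof of Corollary C

(1) A group generated by a finite bounded automaton is contracting, and the tiles of its limit space have finite boundaries [BN; N1, §3.9]. Finite unions of tiles give a neighbourhood basis at each point, so dim J ≤ 1. Apply Theorem B(1).

(2) The iterated monodromy group is finitely generated and contracting, and its limit space is the Julia set [N1, §6.4]. A Julia set other than the sphere has empty interior, so its dimension is at most 1. Apply Theorem B(1).

(3) Given R, take ρ = d/r in Lemma 6. Then ℓ ≤ R/r, so the hypotheses hold for a suitable r. Thus asdim X ≤ 1, which is the subquadratic case of Papasoglu's theorem [P].

The growth condition also gives a Følner sequence of balls, and hence an invariant mean on X. For g ≠ 1, the set of points of the compact space moved by g is nonempty and open. By minimality and compactness, finitely many of its translates cover the space. Its intersection with X therefore has positive mean. Apply Theorem A.

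(4) Let H ≤ [[T]] be finitely generated. The group ⟨H,T⟩ acts minimally. Each generator moves points a bounded distance along T-orbits, so the orbits have uniformly linear growth. Apply (3). ∎

The six self-similar examples of [BGH] are generated by bounded automata, so they fall under (1). The groups G_ω fall under Theorem A, because their level Schreier graphs are paths with loops and multiple edges.

## 7. Proof of Theorem D

Let Ω = 𝔽₂[x^{±1}, (1+x)⁻¹], and let Q = ⟨x, 1+x⟩ ≅ ℤ² be its group of units. Let Γ = Ω ⋊ Q, with product (λ,q)(λ′,q′) = (λ+qλ′, qq′). This metabelian group has the finite presentation
$$\langle a,s,t\mid a^2=[s,t]=[a,a^s]=1,\ a^t=aa^s\rangle$$
[Ba, GLSZ]. It contains the lamplighter group 𝔽₂[x^{±1}] ⋊ ⟨x⟩, so it has exponential growth.

**The action.** Each λ ∈ Ω can be written uniquely as λ₀² + xλ₁² with λ₀, λ₁ ∈ Ω. The Cartier-type operator 𝒞(λ) = λ₀ is additive and surjective, and it satisfies 𝒞(μ²λ) = μ𝒞(λ).

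Put p = 1+x+x², so that Ω/pΩ ≅ 𝔽₄, and write Q² for the subgroup of squares. The subgroup H = pΩ ⋊ Q² has index 16, and
$$\varphi:H\to\Gamma,\qquad\varphi(p\lambda,q^2)=(\mathcal C(\lambda),q)$$
is a surjective homomorphism. Related virtual endomorphisms of lamplighter groups appear in [BS].

Let V be the 𝔽₂-span of 1 and x. As alphabet, take the left transversal
$$A=\{(r,e):r\in V,\ e\in\{1,\,x,\,1+x,\,x(1+x)\}\}.$$
For g ∈ Γ and a ∈ A, define g(a) = a′ by ga ∈ a′H, and put g|_a = φ(a′⁻¹ga). This is the standard action on A* associated with φ [N1, §2.5]. It is transitive on A. Since φ is onto, the stabilizer of each letter maps onto Γ by taking the section at that letter. So the action is self-replicating and level-transitive.

**Faithfulness.** The kernel N of the action is normal, lies in H, and satisfies φ(N) ⊂ N. The Q-coordinate of an element of N is thus a 2ᵏ-th power for every k, and hence is trivial. So N is a Q-invariant additive subgroup of pΩ.

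Since Q spans Ω additively, N is an ideal. Since Ω is a principal ideal domain, N = pμΩ for some μ, and then 𝒞(μΩ) ⊂ N. Write μ = μ₀² + xμ₁². Both μ₀ = 𝒞(μ) and xμ₁ = 𝒞(xμ) lie in N. Therefore μ ∈ p²μ²Ω. As p is not a unit, μ = 0.

**Contraction.** For ν ∈ {0,1,∞}, let δ_ν = −ord_ν be the pole order at ν, with δ_ν(0) = −∞. Define
$$\|(\lambda,q)\|=\max_\nu\ \max\{\delta_\nu(\lambda),\,|\delta_\nu(q)|\}.$$
The ultrametric inequality gives ‖gh‖ ≤ ‖g‖ + ‖h‖. Elements of Ω have no poles outside {0,1,∞}, so only finitely many g satisfy any given bound on ‖g‖.

At ν = 0 and ν = ∞, the two terms of λ = λ₀² + xλ₁² have orders of opposite parity and cannot cancel. Hence 2δ_ν(λ₀) ≤ δ_ν(λ). At ν = 1, apply the same reasoning to
$$\lambda=(\lambda_0+\lambda_1)^2+(1+x)\lambda_1^2 .$$
It gives 2δ₁(λ₀+λ₁) ≤ δ₁(λ) and 2δ₁(λ₁) ≤ δ₁(λ)+1, so that 2δ₁(λ₀) ≤ δ₁(λ)+1.

Also δ_ν(p) ≥ 0 at all three places. Therefore ‖φ(h)‖ ≤ (‖h‖+1)/2 for h ∈ H. It follows that ‖g|_a‖ ≤ ‖g‖/2 + c for a constant c. All sufficiently deep sections of any element then lie in the finite set {g : ‖g‖ ≤ 2c+1}. So the action is contracting.

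**Dimension.** Identify the four possible values of e with {0,1}² by taking exponents. On the e-coordinates of words, Γ acts through Q ≅ ℤ² by binary addition with carry. Hence
$$\cdots(r_2,e_2)(r_1,e_1)\longmapsto\sum_{i\ge1}2^{-i}e_i$$
induces a continuous map J → ℝ²/ℤ². A point of the torus has at most four binary expansions. So each fibre is a union of at most four compact sets $J_{\mathbf e}$, where $J_{\mathbf e}$ is the image in J of the sequences with a fixed e-coordinate sequence **e**. We identify those sequences with the profinite group $V^{-\omega}$.

Suppose that a sequence (g_k), taking finitely many values, identifies two of these sequences. The Q-coordinate of g_k is a 2ᵏ-th power, so it is trivial for large k. An element (λ,1) sends the letter (r,e) to $(r+\bar\lambda,e)$, where $\bar\lambda\in V$ is the residue of λ modulo p. Its section there is
$$\big(\mathcal C(e^{-1}(\lambda+\bar\lambda)/p),\,1\big),$$
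which does not depend on r. By induction on length, once the e-coordinates are fixed, (λ,1) acts on the r-coordinates of words by a translation.

Only large k matter in the definition of the identification. The induced equivalence relation on $V^{-\omega}$ is therefore translation-invariant. Its classes are closed, so they are the cosets of a closed subgroup. Thus $J_{\mathbf e}$ is homeomorphic to a profinite group and has dimension zero.

A finite union of compact zero-dimensional subsets of J is zero-dimensional. By Hurewicz's theorem, a map of compact metric spaces with zero-dimensional fibres cannot lower dimension [En]. Hence dim J ≤ 2.

Finally, Γ is finitely presented and is neither large nor virtually abelian. Theorem A and Proposition 5 give
$$2\le\operatorname{asdim}A^*\le\dim J\le2 .\qquad∎$$
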